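\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xcolor,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newmdenv[hidealllines=true,backgroundcolor=gray!20]{wrapper}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\OPT}{\mathrm{OPT}}
\allowdisplaybreaks

\title{Chasing Submodular Objectives over Arbitrary Matroids}
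\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the submodular objectives chasing problem, the objective and the available elements change over time, and an algorithm must keep a good feasible set while making few changes compared to the best offline solution. Buchbinder, Naor and Wajc obtained a $(1-1/e-\eps)$-approximation with logarithmic competitive recourse for partition matroids, and left richer constraints open. For general matroids, the best previous algorithm has approximation $\frac14(1-1/e)-\eps$ and competitive recourse $O_\eps(\log^2 n)$. For every fixed $\eps>0$ and \emph{every} matroid, we give a polynomial-time $(1-1/e-\eps)$-approximate algorithm with the optimal competitive recourse $O_\eps(\log n)$. We also show that any constant approximation above $1-1/e$ forces competitive recourse $\Omega(n)$, even with unbounded computation.

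\medskip

Our main tool is a new sampler of independent sets, \emph{perturb-and-project}, which alternates random perturbations and proximal steps at decreasing scales. Its marginals are the gradient of a convex function, its output changes little when its parameters do, and it nearly matches independent Poisson sampling on every monotone submodular function.
\end{abstract}

\section{Introduction}

A monotone submodular function can be maximized subject to a matroid constraint within a factor of $1-1/e$ in polynomial time \cite{CCPV11}, and this factor is best possible \cite{NW78,Feige98}. When the instance evolves, one also wants the solution to change rarely. Buchbinder, Naor and Wajc \cite{BNW25} formalized this goal as follows, using the competitive recourse measure of \cite{BBLS23}.

\begin{wrapper}
\textbf{Submodular Objectives Chasing over a Matroid.}
A matroid on a set $E$ of $n$ elements is known in advance. Request $t=1,\dots,T$ consists of a set $E_t\subseteq E$, a monotone submodular function $f_t:2^{E_t}\to\R_+$, and a target $V_t$ that some independent subset of $E_t$ attains. The algorithm answers online with an independent set $S_t\subseteq E_t$. It is \emph{$\alpha$-approximate} if $\E[f_t(S_t)]\ge\alpha V_t$ for all $t$. It is \emph{$c$-competitive} if
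\[
\sum_t\E|S_t\oplus S_{t-1}|\le c\cdot\OPT,\qquad \OPT\triangleq\min\sum_t|O_t\oplus O_{t-1}|,
\]
where the minimum is over independent sets $O_t\subseteq E_t$ with $f_t(O_t)\ge V_t$, and $S_0=O_0=\emptyset$. The requests do not depend on the algorithm's random choices.
\end{wrapper}

Let $d\triangleq\max\{2,\max_t|E_t|\}$. The main theorem of \cite{BNW25} is a $(1-1/e-\eps)$-approximate, $O(\eps^{-1}\log(d/\eps))$-competitive algorithm for partition matroids. That paper also shows that every constant approximation requires competitive recourse $\Omega(\log d)$, and asks about richer constraints, singling out matroids.

Feldman, Kehne, Levin and Sarkar \cite{FKLS26} later obtained a constant approximation for general matroids, using dynamic contention resolution schemes. Their rounding loses a factor of $4$ in value and a factor logarithmic in the rank in recourse. We ask: \emph{is either loss necessary?}

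\subsection{Our Main Results}

We show that both losses can be avoided at once.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a randomized algorithm for submodular objectives chasing over an arbitrary matroid that is $(1-1/e-\eps)$-approximate and $2^{\poly(1/\eps)}\cdot\log d$-competitive. It uses only value and independence oracles, and answers request $t$ in time $n^{\poly(1/\eps)}\log(t+1)$.
\end{thm}

\begin{center}
\begin{tabular}{llll}
\toprule
& Matroids & Approximation & Competitive recourse\\
\midrule
\cite{BNW25} & partition & $1-1/e-\eps$ & $O(\eps^{-1}\log(d/\eps))$\\
\cite{FKLS26} & all & $\frac14(1-1/e)-\eps$ & $O(\eps^{-4}\log^2(n/\eps))$\\
Theorem~\ref{thm:main} & all & $1-1/e-\eps$ & $2^{\poly(1/\eps)}\log d$\\
\bottomrule
\end{tabular}
\end{center}

For fixed $\eps$, the recourse bound matches the lower bound of \cite{BNW25}. Our dependence on $\eps$, in both recourse and running time, is much worse than theirs for partition matroids, and we have not optimized it.

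In \cite{BNW25}, the factor $1-1/e$ is optimal for computational reasons. Our second result shows that recourse alone imposes the same limit.

\begin{thm}\label{thm:lower}
For every constant $\alpha>1-1/e$, every $\alpha$-approximate algorithm has competitive recourse $\Omega_\alpha(n)$. This holds for a cardinality constraint, and for randomized algorithms with unbounded computation and full knowledge of each $f_t$ when it arrives.
\end{thm}

The best competitive recourse over matroids is therefore $\Theta(\log n)$ for every constant approximation below $1-1/e$, and at least linear for every constant above it. We prove Theorem~\ref{thm:lower} in Appendix~\ref{app:lower}.

\subsection{Technical Overview}

\textbf{Chasing without a separate rounding step.}
Both earlier algorithms maintain a fractional point and round it, so the recourse factors of the two steps multiply. We instead maintain weights $\theta\in\R^E$ and output a random independent set $S(\theta)$, whose randomness is drawn once. We need the marginals of $S(\theta)$ to be the gradient of a potential $\Psi$, and the change in $S(\theta)$ to be bounded by the change in $\Psi$. Packing and covering updates in the style of \cite{BBLS23} then give competitive recourse proportional to the range of $\theta$, which we show is logarithmic (Section~\ref{sec:chasing}).

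A natural candidate is the greedy algorithm on randomly perturbed weights, as in follow-the-perturbed-leader \cite{KV05}. The obstacle is value: its elements can be positively correlated, already for spanning trees \cite{LPS06}, and positive correlation hurts submodular objectives.

\smallskip\noindent\textbf{Perturb-and-project.}
For intuition, consider a Gaussian walk in the matroid polytope that sticks to every constraint it hits, as in \cite{LM15,BN16}. The covariance of a step is the orthogonal projection onto the current face. This matrix has non-positive off-diagonal entries, so the multilinear extension increases in expectation, as in pipage rounding \cite{CCPV11}. However, it is unclear how to keep two such walks close.

We replace the walk by a soft version. Each stage perturbs the weights and then applies a proximal map, at a much finer scale than the preceding stage. Going backwards in time, the potential is alternately averaged over noise and replaced by its Moreau envelope. Both operations preserve the sign pattern of the Hessian. As a result, a change in $\theta$ is amplified by only a constant factor per stage, and the number of stages depends only on $\eps$ (Section~\ref{sec:sampler}).

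\smallskip\noindent\textbf{Positive correlations telescope.}
The conditional marginals of the output form a martingale with covariance rate $A^2$, where $A$ has non-positive off-diagonal entries. Positive correlation thus comes only from the defect $A-A^2$. Our key observation is that, for every element, the defects of successive stages are bounded by a telescoping sum (Lemma~\ref{lem:defect}). With many short stages, the total defect is negligible. Section~\ref{sec:value} turns this into a guarantee for all monotone submodular functions.

\subsection{Further Related Work}

Averaging over noise and infimal convolution are the two standard ways to smooth a potential in online learning \cite{ALST14}; we interleave them. Kumabe and Yoshida \cite{KY23} use perturbed weights to obtain a Lipschitz spanning tree algorithm. For uniform matroids, rounding with exact marginals and constant stretch is now known \cite{AHM26,CC26}. A separate line of work bounds the \emph{absolute} recourse per update for a fixed objective; see \cite{DFLNSZ26,FZT26} and the references there. The lower bound of \cite{FZT26} in that model restricts the number of queries, whereas Theorem~\ref{thm:lower} does not.

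\section{Main Technical Background}\label{sec:prelims}

Throughout, $1/\eps$ is a sufficiently large integer. We delete the loops of the matroid, assume $n\ge2$, and write $\calP$ for the convex hull of the independent sets. Running times assume unit-cost real arithmetic and sampling of Gaussian and uniform variables.

\paragraph{Extensions.}
Let $f:2^E\to\R_+$ be monotone and submodular, with marginals $f(i\mid X)=f(X+i)-f(X)$. Its multilinear extension $F(z)$ is its expected value on a set containing each $i$ independently with probability $z_i$. For $y\in\R_+^E$, let $R(y)$ contain each $i$ independently with probability $1-e^{-y_i}$, and let $G(y)\triangleq\E f(R(y))$. Thus $G\le F$ on $[0,1]^E$. The following is standard.

\begin{fact}\label{fact:G}
We have $\partial_iG(y)=\E f(i\mid R(y))\ge0$ and $0\le-\partial_i\partial_jG\le\min\{\partial_iG,\partial_jG\}$ for all $i,j$, including $i=j$. In particular, $G(cy)\ge cG(y)$ for $c\in[0,1]$, and $G(cy)\le cG(y)$ for $c\ge1$.
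\end{fact}

We use the following variant of the approximate-or-separate method of \cite{BNW25}, which builds on \cite{Von07,GL20}.

\begin{lem}\label{lem:separate}
Let $x\in[0,1]^E$ and $V>0$ satisfy $G(x)\le(1-1/e)(1-13\eps)V$. Draw $\sigma\in[0,1]$ with density $e^\sigma/(e-1)$, and let $R=R(\sigma x)$. With probability at least $\eps$,
\begin{equation}\label{eq:violated}
f(R)+\sum_ix_if(i\mid R)<(1-12\eps)V.
\end{equation}
\end{lem}
\begin{proof}
Let $\phi(\sigma)=G(\sigma x)$. The left side has expectation $\frac1{e-1}\int_0^1e^\sigma(\phi+\phi')\,d\sigma\le\frac e{e-1}\phi(1)\le(1-13\eps)V$. Apply Markov's inequality.
\end{proof}

\paragraph{Grounded Laplacians.}
A \emph{grounded Laplacian} is a symmetric matrix $J$ with non-positive off-diagonal entries and non-negative row sums. Such a matrix is positive semidefinite and has $\sum_j|J_{ij}|\le2J_{ii}$. The class is closed under averaging.

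\begin{fact}\label{fact:resolvent}
If $J$ is a grounded Laplacian, then so is $A=J(I+J)^{-1}$. Moreover, $0\preceq A\preceq I$ and $A_{ii}\ge J_{ii}/(1+2J_{ii})$.
\end{fact}
\begin{proof}
The matrix $I-A=(I+J)^{-1}$ is the inverse of a strictly diagonally dominant $M$-matrix, so it is entrywise non-negative. Its row sums are at most $1$, since $(I+J)\one\ge\one$. The eigenvalues of $A$ lie in $[0,1]$. Finally, Cauchy--Schwarz in an eigenbasis gives $J_{ii}^2\le A_{ii}\,(J+J^2)_{ii}\le A_{ii}(J_{ii}+2J_{ii}^2)$.
\end{proof}

\paragraph{Substitutes and logistic noise.}
Call $Z:\R^E\to[0,1]^E$ a \emph{substitutes map} if each $Z_i(y)$ is non-decreasing in $y_i$, non-increasing in $y_j$ for $j\ne i$, and non-decreasing in the direction $\one$.

Let $\Gr(y)$ be the maximum-weight independent set found by the greedy algorithm, with ties broken in a fixed order. An element is in $\Gr(y)$ if its weight is positive and the elements preceding it do not span it. Hence $y\mapsto\one_{\Gr(y)}$ is a substitutes map. As a single weight $y_j$ increases, $\Gr(y)$ changes at most once: $j$ enters, and at most one element leaves.

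A \emph{logistic} variable has distribution function $\Sigma(v)=1/(1+e^{-v})$ and density $p=\Sigma(1-\Sigma)$. A \emph{logistic vector} has independent logistic coordinates.

\begin{fact}\label{fact:logistic}
Let $Z$ be a substitutes map, $\xi$ a logistic vector, $m(y)=\E Z(y+\xi)$, and $J_{ik}=\partial_km_i$. Let $\mu_{ik}$ be the variation measure of $Z_i(y+\xi)$, viewed as a monotone function of $\xi_k$. Then $m$ is smooth, and
\[
|J_{ik}|=\E\int p\,d\mu_{ik},\qquad \sum_k|J_{ik}|\le2J_{ii}\le2m_i.
\]
If $Z$ is $\{0,1\}$-valued, then also $m_i(1-m_i)\le2J_{ii}$.
\end{fact}
\begin{proof}
Differentiating the density gives smoothness, and $J_{ii}\le m_i$ because $|p'|\le p$. Integration by parts gives the identity. The monotonicity conditions give $J_{ik}\le0$ for $k\ne i$ and $\sum_kJ_{ik}\ge0$. If $Z_i$ is $\{0,1\}$-valued, then it is a threshold function of $\xi_k$, and its variance over $\xi_k$ is $\int p\,d\mu_{ik}$. The last claim is then the Efron--Stein inequality.
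\end{proof}

\section{Perturb-and-Project}\label{sec:sampler}

In this section we construct our sampler. For $m\ge1$, let $M(m)\triangleq\frac{16}\eps\ln\frac{8m}\eps$.

\begin{wrapper}
\begin{thm}\label{thm:sampler}
For every matroid there are a smooth convex function $\Psi:\R^E\to\R$, with gradient $x(\theta)$, and jointly distributed random independent sets $S(\theta)$, $\theta\in\R^E$, satisfying the following.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:marg} \textbf{(Marginals)} $\Pr[i\in S(\theta)]=x_i(\theta)\le2e^{\theta_i/\eps}$. Also $0\le\partial_ix_i\le x_i/\eps$, and $\partial_jx_i\le0$ for $j\ne i$.
\item\label{P:rec} \textbf{(Recourse)} If $\theta\le\theta'$, then $\E|S(\theta)\oplus S(\theta')|\le K(\Psi(\theta')-\Psi(\theta))$, where $K=2^{\poly(1/\eps)}$.
\item\label{P:range} \textbf{(Range)} Let $\emptyset\ne E'\subseteq E$. If $x(\theta)\in(1-\eps)\calP$ and $\theta_j\le-M(n)$ for all $j\notin E'$, then $\theta_i\le M(|E'|)$ for all $i$.
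\item\label{P:val} \textbf{(Value)} $\E f(S(\theta))\ge(1-30\eps)\,G(x(\theta))$ for every monotone submodular $f\ge0$.
\item\label{P:time} \textbf{(Time)} In time $n^{\poly(1/\eps)}\log(2/\beta)$ one can estimate $x(\theta)$ within $\ell_1$ error $\eps$, with failure probability $\beta$. In time $n^{\poly(1/\eps)}$ one can compute an independent set that equals $S(\theta)$ with probability at least $1-\eps/n^2$.
\end{enumerate}
\end{thm}
\end{wrapper}

We prove \ref{P:marg}--\ref{P:range} here, \ref{P:val} in Section~\ref{sec:value}, and \ref{P:time} in Appendix~\ref{app:time}.

\subsection{The Construction}

Set $L=\eps^{-18}$, $q=\eps^{17}$ and $s_\ell=L^{-\ell}$. The sampler's randomness consists of the independent vectors
\[
\zeta^0=\eps\,\xi,\qquad \zeta^\ell\sim N(0,s_\ell^2qI)\quad(1\le\ell\le L),\qquad \zeta^{L+1}=s_{L+1}\,\xi',
\]
where $\xi$ and $\xi'$ are logistic vectors. Let $P_L(y)\triangleq\E\max_{z\in\calP}\langle y+\zeta^{L+1},z\rangle$. For $\ell=L,\dots,0$, define
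\[
Q_\ell(v)\triangleq\min_y\Big\{P_\ell(y)+\frac{\|v-y\|_2^2}{2s_\ell}\Big\},\qquad P_{\ell-1}(y)\triangleq\E\,Q_\ell(y+\zeta^\ell),
\]
and let $\prox_\ell(v)$ be the minimizer in the first formula. Finally, $\Psi\triangleq P_{-1}$.

\begin{algorithm}[H]
\caption{Perturb-and-Project$(\theta)$}\label{alg:sampler}
\begin{algorithmic}[1]
\State $\theta^{-1}\gets\theta$.
\For{$\ell=0,\dots,L$}
\State $\theta^\ell\gets\prox_\ell(\theta^{\ell-1}+\zeta^\ell)$.
\EndFor
\State \textbf{Return} $S(\theta)\triangleq\Gr(Y)$, where $Y\triangleq\theta^L+\zeta^{L+1}$.
\end{algorithmic}
\end{algorithm}

For $y=\prox_\ell(v)$, the optimality condition reads
\begin{equation}\label{eq:prox}
v=y+s_\ell\nabla P_\ell(y),\qquad\text{and}\qquad\nabla Q_\ell(v)=\nabla P_\ell(y).
\end{equation}
Also $\nabla P_L(y)=\E\one_{\Gr(y+\zeta^{L+1})}$. By induction and the inverse function theorem, all these functions are smooth and convex, with gradients in $\calP$. Writing $z^\ell\triangleq\nabla P_\ell(\theta^\ell)$, we see from \eqref{eq:prox} that
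\begin{equation}\label{eq:martingale}
x(\theta),\ z^0,\ z^1,\ \dots,\ z^L,\ \one_{S(\theta)}\quad\text{is a martingale.}
\end{equation}
Define the normalized Hessians $A_\ell\triangleq s_\ell\nabla^2Q_\ell$ and $B_\ell\triangleq s_{\ell+1}\nabla^2P_\ell$. Differentiating \eqref{eq:prox} shows that $\prox_\ell$ has Jacobian $I-A_\ell(v)$, and that
\begin{equation}\label{eq:recursion}
A_\ell(v)=LB(I+LB)^{-1}\ \text{ for }B=B_\ell(\prox_\ell(v)),\qquad B_{\ell-1}(y)=\E A_\ell(y+\zeta^\ell).
\end{equation}
When the arguments are omitted, $A_\ell$ is evaluated at $\theta^{\ell-1}+\zeta^\ell$ and $B_\ell$ at $\theta^\ell$.

\begin{lem}\label{lem:structure}
Let $0\le\ell\le L$ and $v\in\R^E$. Put $A=A_\ell(v)$, $B=B_\ell(\prox_\ell(v))$ and $z=\nabla Q_\ell(v)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $A$ and $B$ are grounded Laplacians with diagonal entries at most $1$, and $0\preceq A\preceq I$;
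\item $A_{ii}\ge LB_{ii}/(1+2LB_{ii})$;
\item $B_{ii}\ge z_i(1-z_i)/2$ and $A_{ii}\ge z_i(1-z_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use downward induction on $\ell$. For $\ell=L$, the claims about $B$ follow from Fact~\ref{fact:logistic} applied to $\one_{\Gr}$. Given the claims about $B$, those about $A$ follow from \eqref{eq:recursion} and Fact~\ref{fact:resolvent}. For (c), we use $L\ge4$ and the inequality $2r/(1+4r)\ge r$ for $r=z_i(1-z_i)\le1/4$.

For the inductive step, let $\ell\ge1$. Claim (a) passes from $A_\ell$ to its average $B_{\ell-1}$. Let $g\sim N(0,q'I)$ with $q'\le q$, and put $z'=\nabla Q_\ell(y+s_\ell g)$, $A'=A_\ell(y+s_\ell g)$ and $\bar z=\E z'$. The Gaussian Poincar\'e inequality gives $\Var z_i'\le q\,\E(A'^2)_{ii}\le q\,\E A'_{ii}$. Hence
\begin{equation}\label{eq:active}
\bar z_i(1-\bar z_i)=\E[z_i'(1-z_i')]+\Var z_i'\le2\,\E A'_{ii}.
\end{equation}
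The case $q'=q$ is claim (c) for $B_{\ell-1}$.
\end{proof}

Let $\zeta=\sum_\ell\zeta^\ell=\eps\xi+\nu$ be the total noise. Since $Y=\theta+\zeta-\sum_{\ell=0}^Ls_\ell z^\ell$, we have
\begin{equation}\label{eq:sandwich}
\theta_i+\zeta_i-2\le Y_i\le\theta_i+\zeta_i.
\end{equation}
The noise $\nu_i$ has scale $O(1/L)$, so $\E e^{\nu_i/\eps}\le2$ and $\E|\nu_i|+\E|\zeta_i|\le1$. As $\Pr[\xi_i>v]\le e^{-v}$,
\begin{equation}\label{eq:tail}
\Pr[Y_i>v]\le2e^{(\theta_i-v)/\eps}\qquad\text{for all }v\in\R.
\end{equation}

\begin{proof}[Proof of \ref{P:marg}]
The marginals are $x(\theta)$ by \eqref{eq:martingale}, and \eqref{eq:tail} with $v=0$ bounds them. By Lemma~\ref{lem:structure}(a), $\nabla Q_0$ is a substitutes map. The bounds on the derivatives of $x(\theta)=\E\nabla Q_0(\theta+\eps\xi)$ follow from Fact~\ref{fact:logistic}.
\end{proof}

\subsection{Recourse and Range}

\begin{proof}[Proof of \ref{P:rec}]
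By the triangle inequality, we may assume that $\theta$ and $\theta'$ differ only in coordinate $i$. Increase $\theta_i$ at unit speed with the noise fixed, and let dots denote derivatives along this path. Define
\[
N_\ell\triangleq\sum_j\partial_j^2P_\ell(\theta^\ell)\,|\dot\theta_j^\ell|,\qquad\text{so that}\qquad N_{-1}=\partial_i^2\Psi(\theta)\le x_i(\theta)/\eps.
\]
If $y$ and $y'$ differ only in coordinate $j$, the sets $\Gr(y+\zeta^{L+1})$ and $\Gr(y'+\zeta^{L+1})$ differ with probability $|\partial_jP_L(y)-\partial_jP_L(y')|$, and in at most two elements. Approximating the smooth path $\theta^L$ by axis-parallel steps therefore gives $\E|S(\theta)\oplus S(\theta')|\le2\int\E N_L\,d\theta_i$.

We have $\dot\theta^\ell=(I-A_\ell)\dot\theta^{\ell-1}$. Write $A=A_\ell$ and $B=B_\ell$. By Lemma~\ref{lem:structure}(a,b), for each $j$,
\[
\sum_kLB_{kk}\,|(I-A)_{kj}|\le LB_{jj}+L\sum_{k\ne j}|A_{kj}|\le(1+2L)A_{jj}+LA_{jj}\le4LA_{jj}.
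\]
Since $\nabla^2P_\ell=LB/s_\ell$, this gives $N_\ell\le4L\sum_j(A_{jj}/s_\ell)\,|\dot\theta_j^{\ell-1}|$. The vector $\dot\theta^{\ell-1}$ does not depend on $\zeta^\ell$, and the average of $A/s_\ell$ over $\zeta^\ell$ is $\nabla^2P_{\ell-1}(\theta^{\ell-1})$. Thus $\E N_\ell\le4L\,\E N_{\ell-1}$. As $\int x_i\,d\theta_i=\Psi(\theta')-\Psi(\theta)$, the claim holds with $K=\frac2\eps(4L)^{L+1}$.
\end{proof}

The range bound is a weighted counterpart of the geometric decay of levels used in \cite{FKLS26}.

\begin{proof}[Proof of \ref{P:range}]
Let $a=\eps/16$, $\lambda_i=\theta_i+\eps\ln(1/x_i)\ge\theta_i$ and $u_i=e^{a\lambda_i}$. Let $h_i$ be the largest $v\ge0$ such that $\{j:Y_j\ge v\}$ spans $i$, or $0$ if there is none. If $O$ is independent and $v>0$, then
\[
|\{i\in O:h_i\ge v\}|\le\rank\{j:Y_j\ge v\}=|\{j\in S:Y_j\ge v\}|,
\]
where $S=S(\theta)$. Integrating against $ae^{av}\,dv$ gives
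\begin{equation}\label{eq:levels}
\sum_{i\in O}e^{ah_i}\le|O|+\sum_{j\in S}e^{aY_j}.
\end{equation}

We first bound the left side. Define $h_i'$ like $h_i$, but using only the elements $j\ne i$, with weights $\theta_j+\zeta_j$. By \eqref{eq:sandwich}, $h_i'\le h_i+2$, and $i\in S$ whenever $\eps\xi_i>b\triangleq h_i'+2-\theta_i-\nu_i$. The variable $b$ is independent of $\xi_i$, and $\Pr[\xi_i>v]\ge\frac12e^{-v^+}$. Jensen's inequality gives $x_i\ge\frac12e^{-\E b^+/\eps}$. Since $h_i\ge Y_i\ge\theta_i+\zeta_i-2$, we have $b^+\le h_i-\theta_i+4+|\nu_i|+|\zeta_i|$. Hence $\lambda_i\le\E h_i+6$, and so $u_i\le e^{6a}\,\E e^{ah_i}$.

For the right side, \eqref{eq:tail} gives $\Pr[Y_j>\lambda_j+v\mid j\in S]\le2e^{-v/\eps}$. Therefore
\[
\E[e^{aY_j}\mid j\in S]\le\frac{2^{a\eps}}{1-a\eps}\,u_j\le e^au_j.
\]

Let $u^*$ be the maximum of $u(O)$ over independent sets $O\subseteq E'$. For $j\notin E'$ we have $u_jx_j\le e^{a\theta_j}\le\frac\eps{8n}$. Since $x\in(1-\eps)\calP$, it follows that $\langle u,x\rangle\le(1-\eps)u^*+\eps/8$. Taking expectations in \eqref{eq:levels},
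\[
u^*\le e^{6a}|E'|+e^{7a}\langle u,x\rangle\le3|E'|+(1-\eps/2)u^*.
\]
Thus $e^{a\theta_i}\le u^*\le6|E'|/\eps$ for every $i\in E'$.
\end{proof}

\section{Approximate Submodular Dominance}\label{sec:value}

In this section we prove \ref{P:val}. Fix $\theta$, and write $S=S(\theta)$ and $x=x(\theta)$. We use the parameters
\[
\gamma=\eps^2,\qquad\eta=\eps^4,\qquad\delta=\eps\gamma\eta=\eps^7.
\]
We show that stage $0$ moves nearly all the mass to coordinates of size at least $\gamma$, and that the remaining stages round these coordinates with little loss.

\subsection{The Logistic Stages}

One lemma handles both the first and the last perturbation.

\begin{lem}\label{lem:one-step}
Let $Z$ be a substitutes map, $\xi$ a logistic vector, and $m=\E Z(y+\xi)$. Suppose that on every axis-parallel line, the sum $\mu$ of the variation measures of the functions $Z_i$ satisfies $\int e^{-|v-v'|/2}\,d\mu(v')\le c$ for all $v$. Then
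\[
|\E G(Z(y+\xi))-G(m)|\le2c\,G(m).
\]
\end{lem}
\begin{proof}
We may take $y=0$ and $E=[n]$. Let $\chi(\tau)=\E G(\tau Z+(1-\tau)m)$. Fix $\tau$, and put $\Gamma=\nabla G(\tau Z+(1-\tau)m)$ and $w=\nabla G((1-\tau)m)$. By Fact~\ref{fact:G}, $|\partial_i\partial_jG|\le\sqrt{w_iw_j}$ at all points above $(1-\tau)m$.

Let $\tilde\xi$ be an independent copy of $\xi$. Let $\xi^X$ be $\xi$ with the coordinates in $X$ taken from $\tilde\xi$. Telescoping, and then exchanging $\xi_k$ with $\tilde\xi_k$, gives the standard identity (cf.\ \cite{Cha08})
\[
\chi'(\tau)=\sum_i\Cov(Z_i,\Gamma_i)=\sum_k\tfrac12\,\E\big\langle Z(\xi^{[k-1]})-Z(\xi^{[k]}),\ \Gamma(\xi)-\Gamma(\xi^{\{k\}})\big\rangle.
\]
Fix $k$ and condition on all variables except $\xi_k$ and $\tilde\xi_k$. Let $\mu_i$ and $\mu_i'$ be the variation measures of $Z_i$ in direction $k$ through $\xi^{[k]}$ and through $\xi$, respectively. Two points $v\le v'$ both lie between $\xi_k$ and $\tilde\xi_k$ with probability
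\[
2\Sigma(v)(1-\Sigma(v'))=2\sqrt{p(v)p(v')}\,e^{-|v-v'|/2}.
\]
So the $k$th term has absolute value at most
\[
\sum_{i,j}\iint\sqrt{w_ip(v)\cdot w_jp(v')}\;e^{-|v-v'|/2}\,d\mu_i(v)\,d\mu_j'(v')
\le\frac c2\sum_iw_i\Big(\int p\,d\mu_i+\int p\,d\mu_i'\Big),
\]
by the AM--GM inequality and the hypothesis. Take expectations and sum over $k$. Fact~\ref{fact:logistic} gives $|\chi'(\tau)|\le2c\,\langle m,\nabla G((1-\tau)m)\rangle$, whose integral over $[0,1]$ is at most $2c\,G(m)$.
\end{proof}

\begin{lem}\label{lem:first}
$\E\,G\big((z^0-\gamma\one)^+\big)\ge(1-22\eps)\,G(x)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:one-step} to the substitutes map $Z(y)=(\nabla Q_0(\eps y)-\gamma\one)^+$ at $y=\theta/\eps$. The columns of $A_0$ have $\ell_1$ norm at most $2$, so $\mu$ has density at most $2\eps$ and we may take $c=8\eps$. It remains to show that $m\ge(1-6\eps)x$.

If $z_i^0\le1/2$, Lemma~\ref{lem:structure}(b,c) gives $(A_0)_{ii}\ge\min\{Lz_i^0/8,\,1/4\}$. Since $\gamma L\ge2$, in all cases
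\[
\min\{z_i^0,\gamma\}\le4\gamma(A_0)_{ii}+2\gamma z_i^0.
\]
As $\E(A_0)_{ii}=\partial_ix_i\le x_i/\eps$, we get $x_i-m_i=\E\min\{z_i^0,\gamma\}\le6\eps x_i$.
\end{proof}

\subsection{The Gaussian Stages}

In this subsection we condition on $\zeta^0$. Let $W$ be a standard Brownian motion in $\R^E$ on $[0,H]$, where $H=qL=1/\eps$, with filtration $\calF_u$. Represent the Gaussian noise as $\zeta^\ell=s_\ell(W_{\ell q}-W_{(\ell-1)q})$. For $u\in[(\ell-1)q,\ell q)$ and $1\le\ell\le L$, define
\[
z(u)=\E[z^\ell\mid\calF_u],\qquad A(u)=\E[A_\ell\mid\calF_u],\qquad D(u)=A(u)-A(u)^2.
\]
Then $z(u)$ is a continuous martingale from $z^0$ to $z(H)\triangleq z^L$, and It\^o's formula gives $dz=A(u)\,dW$. Its coordinates stay in $(0,1)$, since the matroid is loopless and the last noise has full support. Each $A(u)$ is a grounded Laplacian with $0\preceq A(u)\preceq I$, so $D(u)\succeq0$. The next lemma is the core of the analysis.

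\begin{lem}\label{lem:defect}
For every element $i$, we have $\E\int_0^HD_{ii}(u)\,du\le2q$ and $\E[z_i^L(1-z_i^L)]\le3q$.
\end{lem}
\begin{proof}
For $b\in[0,1]$ we have
\[
\frac{Lb}{1+Lb}\ge b+(b-b^2)-\frac1L.
\]
Indeed, with $r=L(1-b)$ this rearranges to $r-1\le(1-b)r+br^2$, which holds since $r-1\le\min\{r,r^2\}$. Apply this to the eigenvalues of $B=B_{\ell-1}=\E[A_\ell\mid\calF_{(\ell-1)q}]$. By \eqref{eq:recursion},
\[
B-B^2\preceq A_{\ell-1}-B+I/L.
\]
During stage $\ell$, the matrix $A(u)$ is a martingale started at $B$, and $(A^2)_{ii}=\sum_jA_{ij}^2$ is convex in $A$. So, throughout that stage,
\[
\E D_{ii}(u)\le\E(B-B^2)_{ii}\le\E(A_{\ell-1})_{ii}-\E(A_\ell)_{ii}+1/L.
\]
The right sides sum to at most $2$ over the $L$ stages, and each stage has length $q$. This proves the first claim.

Let $\phi(u)=\E[z_i(u)(1-z_i(u))]$. By \eqref{eq:active}, $\phi'=-\E A_{ii}+\E D_{ii}\le-\phi/2+\E D_{ii}$. Hence $\phi(H)\le e^{-H/2}+2q\le3q$.
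\end{proof}

In the next two lemmas, we assume that \emph{$f$ depends only on elements $i$ with $z_i^0\ge\gamma$}. We first bound the value of $S$ together with a sparse independent sample $R(\delta\one)$, which gives us deterministic bounds on derivatives. We then show that the sample adds little value.

\begin{lem}\label{lem:with-sample}
$\E f(S\cup R(\delta\one))\ge(1-2\eps)\,G(z^0)$.
\end{lem}
\begin{proof}
Let $\hat f(X)=\E f(X\cup R(\sigma\one))$, where $\sigma$ is uniform in $[\delta/2,\delta]$. This function is monotone and submodular. Let $\hat F$ be its multilinear extension, and put $\Phi(z)=\hat F((1-\eps)z)$ and $w=\nabla G(\frac\delta2\one)$. Then $0\le\partial_i\Phi\le w_i$. Since $G$ is concave along rays,
\[
\sum_iw_i\le\frac2\delta\,G(\tfrac\delta2\one)\le\frac2\delta\,G(z^0).
\]

We next bound the Hessian of $\Phi$. Fix $i$ and $X\not\ni i$, and let $k(\sigma)=\E f(i\mid X\cup R(\sigma\one))$. Differentiating $k$ gives
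\[
\sum_j\big(\hat f(i\mid X)-\hat f(i\mid X+j)\big)=\E_\sigma[-k'(\sigma)]\le\frac2\delta\,k(\delta/2)\le\frac{2w_i}\delta,
\]
and all summands are non-negative. Now let $X$ contain each $j\ne i$ independently with probability $y_j=(1-\eps)z_j$. For $j\ne i$, the $j$th summand has expectation $(1-y_j)|\partial_i\partial_j\hat F(y)|$, and $1-y_j\ge\eps$. Therefore $\sum_j|\partial_i\partial_j\Phi|\le2w_i/(\eps\delta)$ on $[0,1]^E$.

For $i\ne j$ we have $(A^2)_{ij}=A_{ij}-D_{ij}\le\frac12(D_{ii}+D_{jj})$, since $A_{ij}\le0$ and $D\succeq0$. Also $\partial_i\partial_j\Phi\le0$ and $\partial_i^2\Phi=0$. By It\^o's formula and Lemma~\ref{lem:defect},
\[
\E\Phi(z^L)-\Phi(z^0)=\frac12\,\E\int_0^H\sum_{i\ne j}\partial_i\partial_j\Phi\cdot(A^2)_{ij}\,du\ge-\frac{2q}{\eps\delta}\sum_iw_i\ge-4\eps^2G(z^0).
\]
Next, $\E(z_i^L-\one[i\in S])^+=\E[z_i^L(1-z_i^L)]\le3q$, so
\[
\E\Phi(\one_S)\ge\E\Phi(z^L)-3q\sum_iw_i\ge\E\Phi(z^L)-\eps^2G(z^0).
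\]
The lemma follows, since $\hat f(S)\ge\Phi(\one_S)$ and $\Phi(z^0)\ge G((1-\eps)z^0)\ge(1-\eps)G(z^0)$.
\end{proof}

\begin{lem}\label{lem:remove-sample}
$\E[f(S\cup R(\delta\one))-f(S)]\le6\eps\,G(z^0)$.
\end{lem}
\begin{proof}
Since $R(\eta\one_S)\subseteq S$, submodularity and monotonicity bound the left side by $\E[G(\eta\one_S+\delta\one)-G(\eta\one_S)]$. Condition on $\theta^L$, and apply Lemma~\ref{lem:one-step} to the maps $\eta\one_{\Gr}+\delta\one$ and $\eta\one_{\Gr}$. Both have total variation at most $2\eta$ on each axis-parallel line, so we may take $c=2\eta$. The left side is therefore at most
\begin{equation}\label{eq:two-terms}
(1+4\eta)\,\E G(\eta z^L+\delta\one)-(1-4\eta)\,\E G(\eta z^L).
\end{equation}

We compare both terms with $G(\eta z^0)$. Let $\psi(u,z)\ge0$ be smooth for $z\in(0,1)$, with $0\le\psi_z\le2\eta$, and put $y_i(u)=\psi(u,z_i(u))$. Write $a_i=A_{ii}(u)$. Then $(A^2)_{ii}\ge a_i^2$ and $\sum_j|(A^2)_{ij}|\le4a_i$. By It\^o's formula and Fact~\ref{fact:G}, the bounded process $G(y(u))$ has drift
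\[
\sum_i\partial_iG(y)\Big[\psi_u+\tfrac12\psi_{zz}(A^2)_{ii}+r_i\Big],\qquad|r_i|\le4\eta\,\psi_z\,a_i,
\]
where the derivatives of $\psi$ are evaluated at $(u,z_i)$.

First take $\psi=\kappa(u)z^{1+\gamma}$, with $\kappa(u)=\eta e^{-\eps^2(H-u)}$. The bracket is at least
\[
\kappa z_i^{\gamma-1}\big(\eps^2z_i^2+\tfrac\gamma2a_i^2-8\eta z_ia_i\big)\ge0,
\]
since $64\eta^2\le2\eps^2\gamma$. Moreover, $\psi(H,z)\le\eta z$, and $\psi(0,z)\ge e^{-\eps}\gamma^\gamma\eta z\ge(1-2\eps)\eta z$ for $z\ge\gamma$. Hence $\E G(\eta z^L)\ge(1-2\eps)G(\eta z^0)$.

Next take $\psi=\eta\big(z+\gamma z(1-z)+\eps^2\gamma(H-u)\big)+\delta$. The bracket is at most
\[
\eta\big(-\eps^2\gamma-\gamma a_i^2+8\eta a_i\big)\le0,
\]
since $8\eta\le2\eps\gamma$. Moreover, $\psi(H,z)\ge\eta z+\delta$, and $\psi(0,z)\le(1+3\eps)\eta z$ for $z\ge\gamma$. Hence $\E G(\eta z^L+\delta\one)\le(1+3\eps)G(\eta z^0)$.

Thus \eqref{eq:two-terms} is at most $6\eps\,G(\eta z^0)\le6\eps\,G(z^0)$.
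\end{proof}

\begin{proof}[Proof of \ref{P:val}]
Condition on $\zeta^0$, and let $U=\{i:z_i^0\ge\gamma\}$. Applying Lemmas~\ref{lem:with-sample} and~\ref{lem:remove-sample} to $X\mapsto f(X\cap U)$, and using monotonicity, we get
\[
\E[f(S)\mid\zeta^0]\ge(1-8\eps)\,G\big((z^0-\gamma\one)^+\big).
\]
Take expectations and apply Lemma~\ref{lem:first}.
\end{proof}

\section{Chasing Submodular Objectives over Matroids}\label{sec:chasing}

In this section we prove Theorem~\ref{thm:main}, using only Theorem~\ref{thm:sampler} and Lemma~\ref{lem:separate}. Write $M=M(n)$. Algorithm~\ref{alg:chase} lowers the weights of nearly tight sets, and raises weights along violated constraints of the form \eqref{eq:violated}. All its estimates and samples use fresh randomness, so the sequence of weights is independent of the sampler's noise.

\begin{algorithm}[H]
\caption{Chasing Submodular Objectives over a Matroid}\label{alg:chase}
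\begin{algorithmic}[1]
\State Draw the sampler's noise, and set $\theta\gets-M\one$.
\For{time $t$}
\State Let $f(X)\triangleq\min\{f_t(X\cap E_t),V_t\}$. Set $\theta_i\gets-M$ for all $i\notin E_t$. \Comment{reset}
\For{at most $nM/\eps^4$ iterations}
\State Compute an estimate $\hat x\in[0,1]^E$ of $x(\theta)$.
\State Draw $\lceil\eps^{-1}\ln(nM/\eps^5)\rceil$ sets as in Lemma~\ref{lem:separate}, for the point $\hat x$.
\If{$\hat x(X)\ge(1-2\eps)\rank(X)$ for some $X\ne\emptyset$} \Comment{packing step}
\State $\theta_i\gets\max\{\theta_i-\eps^2,-M\}$ for all $i\in X$.
\ElsIf{a drawn set $R$ satisfies \eqref{eq:violated} for $\hat x$ and $V_t$} \Comment{covering step}
\State $\theta_i\gets\max\{\theta_i,-M(|E_t|)\}$ for all $i\in E_t$.\label{line:lift}
\State $\theta_i\gets\min\{\theta_i+\eps^2w_i,\,M+1\}$ for all $i\in E_t$, where $w_i=\frac{f(i\mid R)}{V_t-f(R)}$.\label{line:raise}
\Else
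\State Exit the inner loop.
\EndIf
\EndFor
\If{$\theta$ is the same as at the end of time $t-1$}
\State $S_t\gets S_{t-1}$.
\Else
\State Compute $S(\theta)$ by \ref{P:time}, and let $S_t$ consist of its elements with $\theta_i>-M$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Call time $t$ \emph{good} if all its estimates satisfy $\|\hat x-x(\theta)\|_1\le\eps$, and \emph{bad} otherwise. We set the failure probability in \ref{P:time} so that time $t$ is bad with probability at most $\eps/(nt)^2$. Fix an optimal offline sequence $O_1,\dots,O_T$. Let $\Pi_t(\theta)\triangleq\sum_{i\in O_t}\bar\theta_i$, where $\bar\theta_i$ is the point of $[-M(d),M(d)+1]$ nearest to $\theta_i$.

\begin{lem}\label{lem:steps}
Let $t$ be a good time.
\begin{enumerate}[label=(\alph*)]
\item A covering step increases $\Psi$ by at most $\eps^2(1-8\eps)$, and increases $\Pi_t$ by at least $\eps^2$.
\item A packing step on $X$ decreases $\Psi$ by at least $\eps^2(1-5\eps)\rank(X)$, and decreases $\Pi_t$ by at most $\eps^2\rank(X)$.
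\end{enumerate}
\end{lem}
\begin{proof}
By \ref{P:marg}, if $0\le v\le\eps^2\one$, then $x(\theta+v)\le e^\eps x(\theta)$ and $x(\theta-v)\ge e^{-\eps}x(\theta)$.

(a) Set $w_i=0$ outside $E_t$. Since $f\le V_t$, we have $w\in[0,1]^E$. Submodularity gives $w(O_t)\ge1$, and \eqref{eq:violated} gives $\langle w,\hat x\rangle\le1-12\eps$. By \ref{P:marg}, Line~\ref{line:lift} increases $\Psi$ by at most $2\eps|E_t|e^{-M(|E_t|)/\eps}\le\eps^3$. After this line, the elements it raised have total marginal at most $\eps$, and no other marginal has increased. Thus $\langle w,x\rangle\le1-10\eps$ before Line~\ref{line:raise}. The total increase in $\Psi$ is at most $\eps^3+\eps^2e^\eps(1-10\eps)\le\eps^2(1-8\eps)$.

Since no packing step was possible, $x(\theta)\in(1-\eps)\calP$ at the start of the step. By \ref{P:range}, all weights in $E_t$ lie in $[-M(|E_t|),M(|E_t|)]$ after Line~\ref{line:lift}. So neither Line~\ref{line:raise} nor the definition of $\bar\theta$ truncates them, and $\Pi_t$ increases by at least $\eps^2w(O_t)\ge\eps^2$.

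(b) We have $x(X)\ge(1-3\eps)\rank(X)$. The elements with $\theta_i\le-M+1$ have total marginal at most $\eps$, and all other weights in $X$ decrease by exactly $\eps^2$. So $\Psi$ decreases by at least $\eps^2e^{-\eps}(1-4\eps)\rank(X)\ge\eps^2(1-5\eps)\rank(X)$. The claim about $\Pi_t$ holds because $|O_t\cap X|\le\rank(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every output is independent. It lies in $E_t$, because all other elements have weight $-M$ at the end of time $t$. The packing test is a submodular minimization problem \cite{GLS81}, so \ref{P:time} gives the running time.

\paragraph{Counting steps.}
The weights always lie in $[-M,M+1]^E$. On this box, $\Psi$ and $\Pi_t$ each vary by at most $\Delta\triangleq n(2M+1)$, and $\Psi$ is smallest at the initial point. By Lemma~\ref{lem:steps}, at a good time the potential $\Psi-(1-5\eps)\Pi_t$ falls by at least $3\eps^3$ in each covering step, and does not rise in a packing step. A good time therefore has at most $\Delta/\eps^3$ covering steps. Considering $\Psi$ alone, it has at most $2\Delta/\eps^3$ packing steps. In particular, it does not reach the iteration limit.

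Let $N$ be the total number of covering steps at good times, and let $N'$ be the number of bad times. We sum the changes of the potential over all inner loops. The changes of $\Psi$ have a non-negative sum, since resets only lower $\Psi$. For $\Pi_t$, fix an element $i$ and a maximal interval of times during which $i\in O_t$. The element is not reset in this interval, so its contributions telescope to at most $2M(d)+1$. There are at most $\OPT$ such pairs of an element and an interval. Hence
\[
3\eps^3N\le(2M(d)+1)\cdot\OPT+2\Delta N'.
\]
If $\OPT=0$, then $f_t(\emptyset)\ge V_t$ for all $t$, no covering step occurs, and the output is always empty. So assume $\OPT\ge1$. Since $\E N'\le2\eps/n^2$, we obtain
\begin{equation}\label{eq:count}
\E[N+\Delta N']\le\poly(1/\eps)\cdot\log d\cdot\OPT.
\end{equation}

\paragraph{Recourse.}
Condition on the sequence of weights. Each step moves $\theta$ monotonically, and we replace all steps of a bad time by one decrease followed by one increase. The total increase of $\Psi$ is then at most $N+\Delta N'$, and its total decrease is no larger. By \ref{P:rec}, the sets $S(\theta)$ have expected recourse at most $2K(N+\Delta N')$.

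It remains to account for differences between the outputs and $S(\theta)$. By Lemma~\ref{lem:steps}(b), there are at most $2(N+\Delta N')/\eps^2$ packing steps at good times. At most $n(N+N')$ resets change a weight. So the output is recomputed $O(n\eps^{-2}(N+\Delta N'))$ times. By \ref{P:marg} and \ref{P:time}, each recomputed output, and also the initial one, differs from $S(\theta)$ with probability at most $2\eps/n^2$. Such an event adds at most $2n$ to the recourse. Together with \eqref{eq:count}, this bounds the expected recourse by $2^{\poly(1/\eps)}\log d\cdot\OPT$.

\paragraph{Approximation.}
Fix $t$ with $V_t>0$. By Lemma~\ref{lem:separate} and a union bound over the iterations, with probability at least $1-2\eps$, time $t$ is good and its loop ends with $G(\hat x)>(1-1/e)(1-13\eps)V_t$. Since $\partial_iG\le V_t$, in this case $G(x(\theta))\ge(1-1/e-14\eps)V_t$. The weights are independent of the sampler's noise, so \ref{P:val} and $f\le V_t$ give
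\[
\E f_t(S_t)\ge\E f(S(\theta))-2\eps V_t\ge(1-1/e-O(\eps))V_t.
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Summary and Open Questions}

For every fixed $\eps$, we obtained the approximation and recourse guarantees of \cite{BNW25} for all matroids, and we showed that $1-1/e$ separates logarithmic from at least linear competitive recourse.

\paragraph{Dependence on $\eps$.}
Is competitive recourse $\poly(1/\eps)\cdot\log d$ possible for all matroids, in time $\poly(n,1/\eps)$? The exponential factor in our recourse comes only from \ref{P:rec}, where each stage costs a factor of $4L$. We also leave open the optimal recourse at approximation exactly $1-1/e$.

\paragraph{Other objectives and constraints.}
Our analysis uses monotonicity throughout, so it does not address the question of \cite{BNW25} about non-monotone objectives. It also relies on the substitutes property of the greedy algorithm, which fails for matroid intersection.

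\appendix

\section{A Linear Lower Bound above \texorpdfstring{$1-1/e$}{1-1/e}}\label{app:lower}

In this section we prove Theorem~\ref{thm:lower}. Value-oracle lower bounds \cite{MSV08,Von13} use smooth functions that are large on a hidden solution and about $1-1/e$ on sets unrelated to it. In the spirit of \cite{BH11}, we plant an arbitrary subfamily of exponentially many such solutions at once.

Fix $\alpha>1-1/e$. Choose $\eps\in(0,1/4)$ so that $\alpha(1-\eps)\ge1-e^{-\lambda}+\eps$, where $\lambda=1+4\eps$. Put $\Lambda=\ln(1/\eps)$ and $Q=\lceil2(\Lambda+3)/\eps\rceil$. Let $\rho\le1/Q^2$ be a sufficiently small positive constant, depending on $\eps$.

Let $m=\lceil4^{1/\rho}\rceil$ and $E=[k]\times[m]$, with $k$ large; other values of $n$ are handled by padding. We identify a word in $[m]^k$ with a $k$-subset of $E$. At most $2^km^{(1-\rho)k}$ words agree with a given word in more than $\rho k$ positions. So we can greedily choose a family $\calG_0$ of $2^k$ such sets with pairwise intersections of size at most $\rho k$. For $x\in[0,1]^E$ and $X\subseteq E$, write $t_X=x(X)/k$. Then
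\begin{equation}\label{eq:list}
t_E\le\Lambda+2\quad\Longrightarrow\quad\text{fewer than $Q$ sets $C\in\calG_0$ have }t_C\ge\eps/2,
\end{equation}
since otherwise $t_E\ge Q\eps/2-\binom Q2\rho>\Lambda+2$.

\begin{lem}\label{lem:planted}
For every $\calG\subseteq\calG_0$ there is a monotone submodular $f_\calG:2^E\to[0,1]$ such that $f_\calG(C)=1-\eps$ for all $C\in\calG$, and $f_\calG(S)\le1-e^{-\lambda}$ whenever $|S|\le k$ and $|S\cap C|\le\eps k$ for all $C\in\calG$.
\end{lem}
\begin{proof}
There is a convex $C^2$ function $\beta$ on $[0,1]$ with
\[
\beta=0\text{ on }[0,\eps],\qquad\beta''\le(1-\eps)(\lambda+\beta')^2,\qquad\beta(1)\ge\Lambda.
\]
Indeed, the solution of $g'=(1-\eps)g^2$ with $g(\eps)=\lambda$ blows up at $\eps+\frac1{(1-\eps)\lambda}<1$, and its integral diverges there. Multiply the right side of this equation by a continuous cutoff that switches on just after $\eps$ and off just before the blow-up, and take $\beta'=g-\lambda$.

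Let $a:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\eps/2]$ and to $1$ on $[\eps,1]$. Let $B=Q\max\beta''$. On the region $t_E\le\Lambda+2$, define
\[
u(x)=\lambda t_E+\sum_{C\in\calG}\beta(t_C)-B\sum_{\{C,C'\}\subseteq\calG}a(t_C)\,a(t_{C'})\,t_{C\cap C'}^2,
\]
where the last sum is over pairs of distinct sets. By \eqref{eq:list}, fewer than $Q$ sets contribute at any point. Since $t_{C\cap C'}\le\rho$,
\begin{align*}
k\,\partial_iu&=\lambda+\sum_{C\ni i}\beta'(t_C)+O_\eps(\rho),\\
k^2\partial_i\partial_ju&=\sum_{C\ni i,j}\beta''(t_C)-2B\sum_{\{C,C'\}:\ i,j\in C\cap C'}a(t_C)\,a(t_{C'})+O_\eps(\rho).
\end{align*}
For small $\rho$, we thus have $\partial_iu>0$. We claim that also $\partial_i\partial_ju\le\partial_iu\,\partial_ju$. If two sets $C\ni i,j$ of $\calG$ have $t_C>\eps$, then $k^2\partial_i\partial_ju\le B-2B+O_\eps(\rho)\le0$. Otherwise at most one term $\beta''(t_C)$ is non-zero, and the claim follows from $\beta''\le(1-\eps)(\lambda+\beta')^2$.

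Hence $1-e^{-u}$ has non-negative first derivatives and non-positive second derivatives on the region. Set $f_\calG(S)=1-\exp(-\min\{u(\one_S),\Lambda\})$ if $|S|\le(\Lambda+2)k$, and $f_\calG(S)=1-\eps$ otherwise. Truncation at a constant preserves monotonicity and submodularity. Also $f_\calG(S)=1-\eps$ already when $|S|\ge(\Lambda+1)k$. So both properties hold on every quadruple $S$, $S+i$, $S+j$, $S+i+j$, and hence everywhere.

Finally, $u(\one_C)\ge\lambda+\Lambda-O_\eps(\rho)\ge\Lambda$ for $C\in\calG$, and $u(\one_S)\le\lambda$ for the sets $S$ in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The constraint is $|S|\le k$. Let $b=\lceil\log_2(2Q/\eps)\rceil$. For $t=1,\dots,\lfloor k/b\rfloor$, let $\calG_t$ be a uniformly random subfamily of $\calG_{t-1}$ of size $2^{k-bt}$. Request $t$ is $E_t=E$, $f_t=f_{\calG_t}$ and $V_t=1-\eps$. Any member of the last family serves all requests, so $\OPT\le k$.

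An $\alpha$-approximate algorithm has $\E f_t(S_t)\ge1-e^{-\lambda}+\eps$. By Lemma~\ref{lem:planted}, with probability at least $\eps$, some $C\in\calG_t$ has $|S_t\cap C|>\eps k$. By \eqref{eq:list}, fewer than $Q$ members of $\calG_{t-1}$ meet $S_{t-1}$ in at least $\eps k/2$ elements. The probability that one of them belongs to $\calG_t$ is at most $Q2^{-b}\le\eps/2$. Thus $|S_t\setminus S_{t-1}|\ge\eps k/2$ with probability at least $\eps/2$.

Summing over $t$, some fixed request sequence has expected recourse at least $\frac{\eps^2k}4\lfloor k/b\rfloor=\Omega_\alpha(n)\cdot\OPT$.
\end{proof}

\section{Deferred Proof of Section~\ref{sec:sampler}: Running Time}\label{app:time}

\begin{proof}[Proof of \ref{P:time}]
We compute the gradients of $P_\ell$ and $Q_\ell$ recursively, within a given $\ell_\infty$ error $\omega$. For $\nabla P_L$, we average the indicator vectors of independent runs of the greedy algorithm.

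By \eqref{eq:prox}, $\nabla Q_\ell(v)$ is a fixed point of the map
\[
z\mapsto\frac{Lz+\nabla P_\ell(v-s_\ell z)}{L+1}.
\]
Its Jacobian is $\frac L{L+1}(I-B_\ell)$. By Lemma~\ref{lem:structure}(a), this matrix is non-negative, with row sums at most $\frac L{L+1}$. So the map is a contraction in $\ell_\infty$. If $\nabla P_\ell$ is evaluated within error $\omega/4$, then $O(L\log(1/\omega))$ iterations give $\nabla Q_\ell(v)$ within error $\omega/2$. Averaging over independent samples of $\zeta^\ell$ then gives $\nabla P_{\ell-1}$ within error $\omega$. By Hoeffding's inequality, $O(\omega^{-2}\log(n/\beta'))$ samples suffice for failure probability $\beta'$.

The recursion has depth $L+2$, and the required error shrinks by a factor of $4$ per level. Taking a union bound over all calls, we achieve error $\omega$ with failure probability $\omega$ in time $(4^Ln/\omega)^{O(L)}$. To estimate $x(\theta)$, take $\omega=\eps/n$ and return the coordinatewise median of $O(\log(2/\beta))$ runs.

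To compute $S(\theta)$, run Algorithm~\ref{alg:sampler} with the stored noise, using $\prox_\ell(v)=v-s_\ell\nabla Q_\ell(v)$. Each proximal map has Jacobian $I-A_\ell$, so it is $1$-Lipschitz in $\ell_\infty$. We thus obtain $Y$ within error $2\omega$, except with probability $(L+1)\omega$. The greedy output is then correct unless two of the numbers $0,Y_1,\dots,Y_n$ are within $4\omega$ of each other. Conditioned on $\theta^L$, this has probability $O(n^2\omega/s_{L+1})$. Taking $\omega$ to be a small constant times $\eps s_{L+1}/n^4$ proves the claim.
\end{proof}

\end{document}
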